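\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\con}{\subseteq}
\newcommand{\ini}{\sqsubseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sm}{sm}
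\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal $T$-families and the convex hull of a Banach-Saks set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set in a Banach space is Banach-Saks if each of its sequences admits a subsequence whose arithmetic means converge. Lopez-Abad, Ruiz and Tradacete proved that convex hulls can destroy this property, using a family of finite sets which is nowhere $4$-large although its densities on blocks reproduce the Schreier barrier. We solve the corresponding extremal problem for uniform barriers of every countable rank. In particular $4$ cannot be lowered, and this gives a sharp inequality for convex hulls of weakly compact sets. We also disprove their conjecture on spreading families.
\end{abstract}

\maketitle

\section{Introduction}

Relative norm compactness and relative weak compactness both pass from a set to its convex hull, by the theorems of Mazur and of Krein and \v{S}mulian. The Banach-Saks property, which is intermediate between the two, does not. This was discovered by J. Lopez-Abad, C. Ruiz and P. Tradacete \cite{LRT}, in answer to a question of M. Gonz\'alez and J. Guti\'errez \cite{GG}. Their example is the unit basis of the Schreier-like space of a so-called $T$-family $\mc F$. The integers are split into finite blocks $I_n$, and for every Schreier set $t$ some member of $\mc F$ almost fills all the blocks $I_n$, $n\in t$. In spite of this $\mc F$ is nowhere $4$-large: every infinite set has an infinite subset which meets each member of $\mc F$ in at most three points.

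The subject has since been developed in two directions. Quantitative forms of the Banach-Saks property were studied by H. Bendov\'a, O. Kalenda and J. Spurn\'y \cite{BKS}. The properties of higher order, which go back to \cite{AMT}, are treated in \cite{BC}, \cite{Ol} and \cite{Si}. The result closest to ours is due to K. Beanland and R. M. Causey \cite[Section 4]{BC}. Starting from the example of \cite{LRT}, they obtained for each finite $k$ a basis with no $\ell_1^{k+1}$-spreading model among its subsequences, but with one among its convex block sequences.

We determine here exactly how large $\mc F$ has to be, and we do so with the Schreier sets replaced by a uniform barrier of any countable rank $\al$. When the blocks are almost filled, the answer is the ordinal $\varphi(\al)$ given by $\varphi(0)=0$, $\varphi(1)=1$ and, for the remaining $\al=\om\be+n$ with $n<\om$,
\begin{equation}\label{phi}
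\varphi(\om\be+n)=\begin{cases}1+2\be&\text{if }n=0,\\ 1+2\be+1&\text{if }n>0.\end{cases}
\end{equation}
Every such family is $\varphi(\al)$-large in some infinite set (Theorem \ref{lower}), and there is one which is nowhere $(\varphi(\al)+1)$-large (Theorem \ref{main}). If only a proportion $\de$ of each block is to be filled, then $\al$ is replaced by an ordinal $\al(\de)$ computed from its Cantor normal form. For each $\al$, the two bounds agree at all but finitely many $\de$. For unions of $m$ successive Schreier sets, for instance, the value is $2\lceil\de m\rceil+1$ whenever $\de m$ is not an integer.

The main theorem of \cite{LRT} is the existence half of the case $\al=\om$. The other half says that it is optimal: every $T$-family is $3$-large somewhere, however small $\de$ may be. We deduce in Theorem \ref{three} that if the convex hull of a weakly compact set contains an $\ell_1$-spreading model with constant $c$, then the set itself contains a weakly convergent sequence in which any three terms, less the limit, add up to a vector of norm at least $3c-\vep$. No larger multiple of $c$ can be obtained by adding more terms. Finally, it was conjectured in \cite{LRT} that convex hulls preserve the Banach-Saks property in the Schreier-like space of any compact, hereditary and spreading family. Theorem \ref{spread} shows that this is true below height $\om^2$ and false at height $\om^2$.

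As in \cite{LRT}, the construction is based on the random colourings of P. Erd\H{o}s and A. Hajnal \cite{EH}. Most of the work lies in the lower bound, where we pass to a limit probability space and study an ordinal-valued process on it. Limit spaces for arrays of events are used by D. Fremlin and M. Talagrand \cite{FT}, and random ordinal ranks by A. Berarducci, P. Majer and M. Novaga \cite{BMN}, but no result of those papers is needed.

Section 2 fixes the terminology and states the problem. Section 3 contains the lower bound and its application to weakly compact sets. The optimal families and the spreading counterexample are built in Section 4.

\section{Notation, ranks and basic facts}

Banach spaces are real. A \emph{family} is a collection of finite subsets of $\N$, and $\widehat{\mc F}$ is the collection of all subsets of members of $\mc F$. The family $\mc F$ is \emph{hereditary} if $\mc F=\widehat{\mc F}$, and \emph{pre-compact} if no infinite set has all its finite subsets in $\widehat{\mc F}$. For hereditary families this is the same as compactness in $2^\N$. A set $\{v_1<\dots<v_l\}$ is a \emph{spread} of $\{w_1<\dots<w_l\}$ if $w_i\le v_i$ for all $i$, and a family is \emph{spreading} if it contains the spreads of its members. The Schreier family and the Schreier barrier are
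\[
\mc S=\{s:\#s\le\min s\},\qquad \mathfrak S=\{s:\#s=\min s\}.
\]
We write $s\ini t$ when $s$ is an initial segment of $t$, and $t\cat m$ for $t\cup\{m\}$ when $m>\max t$, with $\max\emptyset=0$. A \emph{tree} is a family closed under initial segments.

Sums and products of ordinals are the ordinal ones, so that $2\om=\om$. Every nonzero ordinal is of exactly one of the forms $1+2\be$ and $1+2\be+1$. For $0<\ga<\om_1$ we fix a nondecreasing sequence of ordinals $\ga[m]<\ga$ with $\sup_m(\ga[m]+1)=\ga$.

The size of a family will be measured in two ways. If $\mc G\neq\emptyset$ is pre-compact, the initial segments of its members form a well-founded tree $T$. Its \emph{height function} is $h(t)=\sup\{h(t\cat m)+1:t\cat m\in T\}$, and $h(\emptyset)$ is the \emph{height} of $\mc G$.

For the second, let $\mc H$ be hereditary and put $\mc H/m=\{v\con(m,\infty):\{m\}\cup v\in\mc H\}$. Given a proper filter $\mc W$ containing the cofinite sets, define by recursion on $\ga<\om_1$
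\[
\rk_{\mc W}\mc H\ge\ga\iff \mc H\ne\emptyset\ \text{ and }\ \{m:\rk_{\mc W}(\mc H/m)\ge\ga'\}\in\mc W\text{ for all }\ga'<\ga .
\]
This relation is preserved when $\mc H$ or $\mc W$ is enlarged, and when $\mc H$ is restricted to the subsets of a member of $\mc W$. It passes to smaller ordinals and to countable suprema. For an infinite set $M$ we write $\rk_M$ when $\mc W$ consists of the sets containing all but finitely many points of $M$.

\begin{defn}
A family $\mc F$ is \emph{$\ga$-large} in an infinite set $J$ if every infinite subset of $J$ contains an infinite $M$ with $\rk_M\widehat{\mc F}\ge\ga$. It is \emph{somewhere $\ga$-large} if this holds for some $J$, and \emph{nowhere $\ga$-large} otherwise.
\end{defn}

By Ramsey's theorem, $\mc F$ is $n$-large in $J$ exactly when every infinite subset of $J$ has at least $n$ points in common with some member of $\mc F$. By diagonalization, $\om$-large means $n$-large for all $n$. So these are the $n$-large and the large families of \cite{LRT}. A straightforward induction shows that the $\al$-uniform barriers on $\N$ (see \cite{PR}) have height $\al$ and are $\al$-large in $\N$. Likewise, a compact, hereditary and spreading family of height $\al$ is $\al$-large in $\N$. For $\mathfrak S$ and $\mc S$ one has $\al=\om$.

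\begin{lemma}\label{ultra}
\begin{enumerate}
\item[(a)] $\mc F$ is somewhere $\ga$-large if and only if $\rk_M\widehat{\mc F}\ge\ga$ for some infinite $M$, if and only if $\rk_{\mc U}\widehat{\mc F}\ge\ga$ for some free ultrafilter $\mc U$.
\item[(b)] If $\mc U$ is a free ultrafilter, the $\mc H_i$ are hereditary and $\rk_{\mc U}(\mc H_1\cup\dots\cup\mc H_l)\ge\ga$, then $\rk_{\mc U}\mc H_i\ge\ga$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the passage from $\mc U$ to $M$ needs an argument. Consider the sets $\{m:\rk_{\mc U}(\mc H/m)\ge\ga'\}$, where $\ga'<\ga$ and $\mc H=\widehat{\mc F}/m_1/\cdots/m_j$, $j\ge0$. There are countably many, so some infinite $M$ is almost contained in all those that belong to $\mc U$. By induction on $\ga'\le\ga$, for such $\mc H$ the relation $\rk_{\mc U}\mc H\ge\ga'$ implies $\rk_M\mc H\ge\ga'$.

(b) The case $\ga=0$ is clear. For $\ga>0$, induction gives for each $\ga'<\ga$ an index $i$ with $\{m:\rk_{\mc U}(\mc H_i/m)\ge\ga'\}\in\mc U$. This condition is monotone in $\ga'$, so one index serves for all $\ga'$.
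\end{proof}

Let $I_1<I_2<\cdots$ be nonempty finite sets with union $I$, and let $\mu_n$ be a probability measure on $I_n$. A \emph{transversal} is an infinite subset of $I$ with at most one point in each $I_n$. For a finite $s\con I$, a family $\mc F$ on $I$ and $0<\de\le1$, put
\begin{align*}
s[\de]&=\{n:\mu_n(s\cap I_n)\ge\de\},& \mc G_\de(\mc F)&=\{s[\de]:s\in\mc F\},\\
s[+]&=\{n:s\cap I_n\ne\emptyset\},& \mc G_+(\mc F)&=\{s[+]:s\in\mc F\}.
\end{align*}
Following \cite{LRT}, $\mc F$ is a \emph{$T$-family} if it is nowhere $\om$-large while, for the normalized counting measures, some $\mc G_\de(\mc F)$ is $\om$-large in $\N$. The \emph{Schreier-like space} $X_{\mc F}$ is the completion of $c_{00}$ under
\[
\nrm{a}_{\mc F}=\max\Big\{\nrm a_\infty,\ \sup_{s\in\mc F}\sum_{i\in s}|a(i)|\Big\}.
\]
Its unit basis $(u_i)_i$ is weakly null when $\mc F$ is pre-compact \cite[Section 2]{LRT}.

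A sequence $(y_n)_n$ with weak limit $y$ \emph{generates an $\ell_1$-spreading model with constant} $c>0$ if $\nrm{\sum_{n\in t}a_n(y_n-y)}\ge c\sum_{n\in t}|a_n|$ for all $t\in\mc S$ and all scalars. As in \cite{BKS}, $\sm(A)$ is the supremum of these constants over the weakly convergent sequences in $A$, and is $0$ if there are no such constants. By a theorem of H. P. Rosenthal (see \cite[Theorem 2.4]{LRT}), $A$ is Banach-Saks if and only if it is relatively weakly compact and $\sm(A)=0$.

For each $0<\vep<1$, Theorem 4.6 of \cite{LRT} provides a nowhere $4$-large family with $\mc G_{1-\vep}(\mc F)=\mc G_+(\mc F)=\mathfrak S$. This leads to two questions.

\begin{que}\label{q1}
Is there a $T$-family which is nowhere $3$-large?
\end{que}

\begin{que}\label{q2}
If $\mc G_\de(\mc F)$ is $\al$-large, how large must $\mc F$ be?
\end{que}

The answer involves the function $\varphi$ of \eqref{phi}. It is nondecreasing, $\varphi(\al)\le\al$, and
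\begin{equation}\label{philess}
\varphi(\theta)<1+2\be\quad\text{whenever }\theta<\om\be .
\end{equation}
The density enters as follows.

\begin{defn}\label{aldelta}
Write $\al=\om^{\xi_1}+\dots+\om^{\xi_k}$ with $\xi_1\ge\dots\ge\xi_k$, and let $\ga_0=0$, $\ga_i=\om^{\xi_1}+\dots+\om^{\xi_i}$. For $S\con\{1,\dots,k\}$ let $\al_S=\sum_{i\in S}\om^{\xi_i}$, summed in increasing order of $i$. Given $0<\de\le1$, let $\al(\de)$ be the least ordinal $\ga$ for which there is a random set $S$ that always satisfies $\al_S\le\ga$ and contains each $i$ with probability at least $\de$.
\end{defn}

The function $\de\mapsto\al(\de)$ is nondecreasing and takes finitely many values. It equals $\al$ for $\de>1-1/k$, hence for all $\de$ when $\al$ is a power of $\om$. If $\al=\om^\xi m$, then $\al(\de)=\om^\xi\lceil\de m\rceil$.

\section{Largeness on a transversal: positive results}

In this section the measures $\mu_n$ are arbitrary, and $\mc F$ need not be pre-compact.

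\begin{thm}\label{lower}
Let $0<\al<\om_1$ and $0<\de\le1$. If $\mc G_\de(\mc F)$ is somewhere $\al$-large, then $\mc F$ is $\varphi(\al(\de))$-large in some transversal.
\end{thm}

Since $\om(\de)=\om$ and $\varphi(\om)=3$, Question \ref{q1} has a negative answer.

\begin{cor}
Every $T$-family is $3$-large in some transversal. \qed
\end{cor}

For the proof we may assume that $\mc F$ is hereditary. Fix a free ultrafilter $\mc U$ such that the hereditary closure of $\mc G_\de(\mc F)$ has $\mc U$-rank at least $\al$. Limits in $m$ are taken along $\mc U$, and ``most $m$'' means all $m$ in some member of $\mc U$. We start by choosing the dense subsets of the blocks coherently.

\begin{lemma}\label{tree}
There are a tree $T$, a map $h:T\to[0,\al]$ and sets $A_t\con I_{\max t}$, $\emptyset\ne t\in T$, such that:
\begin{enumerate}
\item[(a)] $h(\emptyset)=\al$, and $h(t\cat m)<h(t)$ whenever $t\cat m\in T$.
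\item[(b)] If $\ga<h(t)$, then $t\cat m\in T$ and $h(t\cat m)\ge\ga$ for most $m$.
\item[(c)] $\mu_{\max t}(A_t)\ge\de$, and $s_t:=\bigcup_{\emptyset\ne t'\ini t}A_{t'}$ belongs to $\mc F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite $s\con I$ let $\mc H(s)$ consist of the subsets of the sets $s'[\de]$ with $s\con s'\in\mc F$. This family is nonempty exactly when $s\in\mc F$. Moreover $\rk_{\mc U}\mc H(\emptyset)\ge\al$, and
\begin{equation}\label{split}
\mc H(s)/m\con\bigcup\{\mc H(s\cup A):A\con I_m,\ \mu_m(A)\ge\de\}.
\end{equation}
We build $T$ from the root, keeping $\rk_{\mc U}\mc H(s_t)\ge h(t)$. A node with $h(t)=0$ gets no successors. If $h(t)>0$, put $t\cat m$ in $T$ whenever some $A\con I_m$ of measure at least $\de$ has $s_t\cup A\in\mc F$. Choose such an $A=A_{t\cat m}$ and an ordinal $h(t\cat m)\le h(t)[m]$ with $\rk_{\mc U}\mc H(s_t\cup A)\ge h(t\cat m)$, making this ordinal as large as possible. Then (b) follows from \eqref{split} and Lemma \ref{ultra}(b).
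\end{proof}

We call $h(t)$ the \emph{level} of $t$. The terminal nodes are those of level $0$.

\subsection{Choosing the transversal}
Let $\Omega=\{0,1\}^T$, and define $e_m:I_m\to\Omega$ by letting $e_m(x)(t)=1$ exactly when $m>\max t$, $t\cat m\in T$ and $x\in A_{t\cat m}$. Let $P$ be the weak$^*$ limit of the image measures $e_m(\mu_m)$, and let $E_t=\{w\in\Omega:w(t)=1\}$. Then $E_t$ is null for terminal $t$, while for finitely many nonterminal nodes $t_j$
\begin{equation}\label{limit}
P\Big(\bigcap_jE_{t_j}\Big)=\lim_m\mu_m\Big(\bigcap_jA_{t_j\cat m}\Big).
\end{equation}
In particular $P(E_t)\ge\de$ for nonterminal $t$. Relations between Borel subsets of $\Omega$ are understood modulo $P$-null sets.

A \emph{process} is a system $Y=(Y_t)_{t\in T}$ of Borel subsets of $\Omega$; an example is $E=(E_t)_t$. Inclusions and intersections of processes are taken node by node. For nonterminal $t$ let $(LY)_t$ be the weak limit in $L_2(P)$ of the indicator functions of the sets $Y_{t\cat m}$. Thus $0\le(LY)_t\le1$, and
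\[
\lim_mP(C\cap Y_{t\cat m})=\int_C(LY)_t\,dP\qquad\text{for every Borel set }C.
\]
For terminal $t$ put $(LY)_t=0$. We say that $Y$ is \emph{closed} if $\{(LY)_t>0\}\con Y_t$ for all $t$. Countable intersections of closed processes are closed. The least closed process containing $Y$ is given, by recursion on the level, by
\[
(\cl Y)_t=Y_t\cup\{(L\cl Y)_t>0\}.
\]
It satisfies
\begin{equation}\label{reach}
P(C\cap(\cl Y)_t)>0\ \Longrightarrow\ P(C\cap Y_{t'})>0\ \text{ for some }t'\sqsupseteq t.
\end{equation}
Indeed, if $t'=t$ fails, then $P(C\cap(\cl Y)_{t\cat m})>0$ for some $m$, and induction applies.

For $0<\eta<1$ define
\[
D_\eta Y=\cl\big(E\cap\{LY>1-\eta\}\big).
\]
This process is closed and increases with $Y$ and $\eta$. It is contained in $Y$ if $Y$ is closed. Informally, from $D_\eta Y$ one can move to a node where a point of the transversal can be placed, after which the risk of being outside $Y$ is less than $\eta$. Put
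\[
Y^0=\cl E,\qquad Y^{\be+1}=\bigcap_{j\ge2}D_{1/j}D_{1/j}Y^\be,\qquad Y^\be=\bigcap_{\be'<\be}Y^{\be'}\ \text{ for limit }\be<\om_1 .
\]
These processes are closed, and for all $\eta,\eta'\in(0,1)$
\begin{equation}\label{chain}
Y^{\be+1}\con D_\eta D_{\eta'}Y^\be\con D_{\eta'}Y^\be\con Y^\be .
\end{equation}
Finally, let $Z^{0,\eta}$ be the constant process $\Omega$, and let $Z^{1+2\be,\eta}=Y^\be$ and $Z^{1+2\be+1,\eta}=D_\eta Y^\be$. Then
\begin{equation}\label{step}
Z^{\ga,\eta}\con D_\eta Z^{\ga',\eta'}\qquad\text{whenever }\ga'<\ga\text{ and }\eta,\eta'\in(0,1).
\end{equation}
For $\ga=1$ both sides equal $\cl E$. For $\ga=1+2\be+1$ it suffices to note that $Y^\be\con Z^{\ga',\eta'}$, by \eqref{chain}. For $\ga=1+2\be$ with $\be\ge1$, take $\be'<\be$ with $\ga'\le1+2\be'+1$. Then $Y^\be\con D_\eta D_{\eta'}Y^{\be'}$ and $D_{\eta'}Y^{\be'}\con Z^{\ga',\eta'}$.

\begin{prop}\label{select}
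If $P(Z^{\ga,\eta}_{t})>0$ for some $t\in T$ and $0<\eta<1$, then $\mc F$ is $\ga$-large in some transversal.
\end{prop}

\begin{proof}
Assume $\ga>0$. Define a tree $U$ with ordinal labels by $\ga(\emptyset)=\ga$ and the following rule: if $u\in U$ and $\ga(u)>0$, then $u\cat p\in U$ and $\ga(u\cat p)=\ga(u)[p]$ for all $p>\max u$. Choose positive numbers $\eta(u)$, $u\in U$, with $\eta(\emptyset)=\eta$ and $\sum_u\eta(u)<1$. Write $Z^u=Z^{\ga(u),\eta(u)}$.

We choose integers $n_1<n_2<\cdots$, points $x_p\in I_{n_p}$ and nodes $\sigma(u)\in T$, with $\sigma(\emptyset)=t$, so that:
\begin{enumerate}
\item[(i)] $\sigma(u)\ini\sigma(u\cat p)$ and $x_p\in A_{\sigma(u\cat p)}$ whenever $u\cat p\in U$;
\item[(ii)] $C_p=\bigcap\{Z^u_{\sigma(u)}:u\in U,\ \max u\le p\}$ has positive measure for every $p\ge0$.
\end{enumerate}
Suppose that this is done up to $p-1$. Let $U_p$ be the finite set of $u\in U$ with $\max u<p$ and $\ga(u)>0$. By \eqref{step}, $C_{p-1}\con(D_{\eta(u)}Z^{u\cat p})_{\sigma(u)}$ for $u\in U_p$. Applying \eqref{reach} to these $u$ one after another, we find nodes $t_u\sqsupseteq\sigma(u)$ such that
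\[
C=C_{p-1}\cap\bigcap_{u\in U_p}\Big(E_{t_u}\cap\{(LZ^{u\cat p})_{t_u}>1-\eta(u)\}\Big)
\]
has positive measure. Then
\[
\lim_mP\Big(C\cap\bigcap_{u\in U_p}Z^{u\cat p}_{t_u\cat m}\Big)\ge P(C)\Big(1-\sum_{u\in U_p}\eta(u)\Big)>0,
\]
and $\lim_m\mu_m(\bigcap_{u\in U_p}A_{t_u\cat m})\ge P(C)>0$ by \eqref{limit}. Take $n_p=m>n_{p-1}$ for which all $t_u\cat m$ are in $T$ and both measures are positive. Put $\sigma(u\cat p)=t_u\cat n_p$ and pick $x_p\in\bigcap_{u\in U_p}A_{t_u\cat n_p}$. This completes the recursion.

By (i), $\{x_p:p\in u\}\con s_{\sigma(u)}\in\mc F$ for all $u\in U$. Let $M=\{x_p:p\in\N\}$. Induction on $\ga(u)$ gives $\rk_M(\mc F/x_{p_1}/\cdots/x_{p_j})\ge\ga(u)$ for $u=\{p_1<\dots<p_j\}\in U$. Hence $\rk_M\mc F\ge\ga$.
\end{proof}

\subsection{A random branch}
It remains to show that the processes $Y^\be$ do not vanish too early. If some $Y^\al_t$ is not null, Theorem \ref{lower} follows from Proposition \ref{select}, because $\varphi(\al(\de))\le\al\le1+2\al$. So we assume that all $Y^\al_t$ are null, and define
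\[
\rho_t(w)=\sup\{\be\le\al:w\in Y^\be_t\},\qquad\sup\emptyset=0 .
\]
Then $\{\rho_t\ge\be\}=Y^\be_t$ for $\be\ge1$, and $E_t\cap\{\rho_t=\be\}\con Y^\be_t$ for all $\be\ge0$.

An \emph{event} will be a set $\mc A$ of pairs $(b,w)$, with $b$ a terminal node and $w\in\Omega$, whose sections $\mc A_b$ are Borel. Define recursively
\[
\Pi_t(\mc A)=P(\mc A_t)\ \text{ if $t$ is terminal},\qquad\Pi_t(\mc A)=\lim_m\Pi_{t\cat m}(\mc A)\ \text{ otherwise}.
\]
Each $\Pi_t$ is a finitely additive probability carried by $\{b\sqsupseteq t\}$. It vanishes on events with null sections, and $\Pi_t(w\in C)=P(C)$. Countable additivity will be used only for $P$.

\begin{lemma}\label{branch}
Let $t\in T$, let $Y$ be a closed process and let $0<\eta<1$.
\begin{enumerate}
\item[(a)] If $\ga\le h(t)$, then $\Pi_t(\mc A)$ lies between the infimum and the supremum of $\Pi_{t'}(\mc A)$ over the nodes $t'\sqsupseteq t$ of level $\ga$. In particular, $\Pi_t$-almost surely $b$ has an initial segment of level $\ga$, which we denote by $b(\ga)$.
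\item[(b)] $\Pi_t$-almost surely, both $\mathbf 1_{Y_{t'}}(w)$ and $\rho_{t'}(w)$ are nonincreasing as $t'$ runs from $t$ to $b$.
\item[(c)] Let $N_t(b,w)$ be the number of nodes $t\ini t'\ini b$ with $w\in(E_{t'}\cap Y_{t'})\setminus(D_\eta Y)_{t'}$. Then $\Pi_t(N_t>j)\le(1-\eta)^j$ for all integers $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts are proved by induction on $h(t)$, and are trivial for terminal $t$. Part (a) follows from Lemma \ref{tree}(b).

For (b) it suffices to see that the probability of an increase from $t$ to $t\cat m$ tends to $0$. Since $Y$ is closed, $\lim_mP(Y_{t\cat m}\setminus Y_t)=0$. Also
\[
P(\rho_{t\cat m}>\rho_t)=\sum_{\be<\al}P\big(\{\rho_t=\be\}\cap(Y^{\be+1}_{t\cat m}\setminus Y^{\be+1}_t)\big).
\]
Each term tends to $0$ and is at most $P(\rho_t=\be)$. These bounds are summable, so the sum tends to $0$.

For (c) we prove that $\Pi_t(N_t>j,\ w\in C)\le(1-\eta)^jP(C\cap Y_t)$ for all Borel $C$. Let $H=(E_t\cap Y_t)\setminus(D_\eta Y)_t$. Then $(LY)_t\le1-\eta$ on $H$, and $N_t=\mathbf 1_H+N_{t\cat m}$ when $b\sqsupseteq t\cat m$. By induction, the contribution of $C\setminus H$ is at most
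\[
(1-\eta)^j\lim_mP((C\setminus H)\cap Y_{t\cat m})\le(1-\eta)^jP((C\setminus H)\cap Y_t).
\]
The contribution of $C\cap H$ is at most $P(C\cap H)$ if $j=0$, and otherwise it is at most
\[
(1-\eta)^{j-1}\lim_mP(C\cap H\cap Y_{t\cat m})\le(1-\eta)^jP(C\cap H).
\]
As $H\con Y_t$, the two estimates add up to the required one.
\end{proof}

\begin{prop}\label{drop}
If $h(t)=\ga+\om^{1+\zeta}$, then $\Pi_t(\rho_t\ge\rho_{b(\ga)}+\om^\zeta)\ge\de$.
\end{prop}

\begin{proof}
Let $\mc D$ be the event in the statement, and fix $\vep>0$. We shall find an integer $K$ and, for every $l$, events $\mc A_1,\dots,\mc A_l$ of $\Pi_t$-probability at least $\de$ with the following property: outside $\mc D$ and an event of probability at most $2\vep$, at most $K$ of them occur. Integrating the sum of their indicators gives $l\de\le K+l(\Pi_t(\mc D)+2\vep)$, and the result follows on letting $l\to\infty$ and then $\vep\to0$. We use induction on $\zeta$.

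Let $\zeta=0$, and put $\mc A_j=\{w\in E_{b(\ga+j)}\}$. These events have probability at least $\de$ by Lemma \ref{branch}(a). For almost every $w$ there is a pair $(\be,\eta)$, with $1/\eta$ an integer, such that
\begin{equation}\label{pair}
\rho_t(w)=\be\quad\text{and}\quad w\notin(D_\eta D_\eta Y^\be)_t .
\end{equation}
Finitely many pairs suffice outside a set of $P$-measure at most $\vep$. Suppose that \eqref{pair} holds for one of them and that $\mc D$ does not occur. By Lemma \ref{branch}(b), almost surely every node $t'$ between $t$ and $b(\ga)$ then has $\rho_{t'}(w)=\be$ and $w\notin(D_\eta D_\eta Y^\be)_{t'}$. If also $w\in E_{t'}$, then $w\in Y^\be_{t'}$. So $t'$ is counted in Lemma \ref{branch}(c), either for $Y=Y^\be$ or for $Y=D_\eta Y^\be$. By that lemma there is $K$ such that these finitely many counts have sum at most $K$, except with probability at most $\vep$.

Let $\zeta>0$, and write $\rho_t=\om^\zeta q+r$ with $r<\om^\zeta$. Choose $\zeta'<\zeta$ and $K$ with $P(r\ge\om^{\zeta'}K)\le\vep$. For $0\le j\le l$ let $R_j$ be the value of $\rho$ at $b(\ga+\om^{1+\zeta'}j)$, and let $\mc A_j=\{R_j\ge R_{j-1}+\om^{\zeta'}\}$ for $j\ge1$. By induction and Lemma \ref{branch}(a), $\Pi_t(\mc A_j)\ge\de$. Almost surely $R_0\le\dots\le R_l\le\rho_t$, so if $K$ of the $\mc A_j$ occur, then $\rho_t\ge R_0+\om^{\zeta'}K$. When $r<\om^{\zeta'}K$, this forces $R_0<\om^\zeta q$. Hence $R_0+\om^\zeta\le\om^\zeta q\le\rho_t$, and $\mc D$ occurs.
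\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Use the notation of Definition \ref{aldelta}. Let $l$ be the number of nonzero exponents $\xi_i$, and write $\xi_i=1+\zeta_i$ for $i\le l$. Call $i$ \emph{successful} for $(b,w)$ if
\[
i\le l\ \text{ and }\ \rho_{b(\ga_i)}(w)\ge\rho_{b(\ga_{i-1})}(w)+\om^{\zeta_i},\qquad\text{or}\qquad i>l\ \text{ and }\ w\in E_{b(\ga_i)} .
\]
By Proposition \ref{drop} and Lemma \ref{branch}(a), each $i$ is successful with $\Pi_\emptyset$-probability at least $\de$. By the definition of $\al(\de)$, there is a set $S$ with $\al_S\ge\al(\de)\ge1$ which is the set of successful indices on an event $\mc A$ of positive probability. Write $\al_S=\om\be+n$, where
\[
\be=\sum_{i\in S,\ i\le l}\om^{\zeta_i},\qquad n=\#\{i\in S:i>l\}.
\]
By Lemma \ref{branch}(b), $\rho_{b(\ga_l)}\ge\be$ almost surely on $\mc A$. In view of Proposition \ref{select}, it is enough to find $t$ and $\eta$ for which $Z^{\varphi(\al_S),\eta}_t$ is not null.

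If $\al_S=1$, we use $Y^0_\emptyset\supseteq E_\emptyset$. If $n=0$, then $\be\ge1$ and some $Y^\be_t$ is not null, as required.

In the remaining cases $\varphi(\al_S)=1+2\be+1$. Let $i=\max S$, so that $i>l$ and $\ga_i=\ga_{i-1}+1$. Almost surely on $\mc A$ we have $w\in Y^\be_{b(\ga_j)}$ for some fixed $j<i$: take $j=l$ if $\be\ge1$, and take another element of $S$ if $\be=0$. Lemma \ref{branch}(b) now gives
\[
\Pi_\emptyset\big(w\in E_{b(\ga_i)}\cap Y^\be_{b(\ga_{i-1})}\big)>0 .
\]
By Lemma \ref{branch}(a) the same is true of $\Pi_t$ for some $t$ of level $\ga_i$. Most successors of $t$ have level $\ga_{i-1}$, so $\int_{E_t}(LY^\be)_t\,dP>0$. Therefore $(D_\eta Y^\be)_t$ is not null for some $\eta<1$.
\end{proof}

\subsection{A result for weakly compact sets}
For a nonempty bounded subset $A$ of a Banach space $X$ and $k\in\N$, let
\[
d_k(A)=\sup\ \inf_{p_1<\dots<p_k}\Big\|\sum_{i=1}^k(a_{p_i}-a)\Big\|,
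\]
the supremum being over all sequences $(a_p)_p$ in $A$ with a weak limit $a\in X$.

\begin{thm}\label{three}
If $A$ is relatively weakly compact, then $d_k(A)\ge\min\{k,3\}\,\sm(\co A)$ for every $k$.
\end{thm}

For example, if every subsequence of a weakly null sequence has a further subsequence which is $C$-dominated by the unit basis of $c_0$, then the convex hull of the sequence satisfies $\sm\le C/3$. Corollary \ref{equal} will show that the theorem is sharp for every $k$.

\begin{proof}
Let $(y_n)_n$ in $\co A$ converge weakly to $y$ and generate an $\ell_1$-spreading model with constant $c$. Write $y_n=\sum_{x\in I_n}\mu_n(x)a_x$, with $a_x\in A$ and with $\mu_n$ a probability measure on a block $I_n$. We may assume that $X$ is separable. Then the weak closure $K$ of $\{a_x:x\in I\}$ is compact and metrizable, and so is $B_{X^*}$ in the weak$^*$ topology. After passing to a subsequence, the images $\nu_n$ of the $\mu_n$ in $K$ converge weak$^*$ to a probability measure $\nu$. Let $R$ bound the norm on $K$, fix $0<\vep<c/5$ and put $\de=\vep/(4R)$.

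For an open set $V\con B_{X^*}$ let $\mc H_V$ consist of the finite sets $t$ for which some $g\in V$ has $g(y_n-y)\ge c$ for all $n\in t$. By the Hahn-Banach theorem, $\mc S\con\mc H_{B_{X^*}}$. Fix a free ultrafilter $\mc U$. By compactness and Lemma \ref{ultra}(b), there is $f\in B_{X^*}$ such that $\rk_{\mc U}\mc H_V\ge\om$ for all open neighbourhoods $V$ of $f$. As $V$ runs through a decreasing base at $f$, the closed sets
\[
K_V=\{a\in K:|(g-f)(a)|\le\vep\text{ for all }g\in V\}
\]
increase to $K$. Fix $V$ with $\nu(K_V)>1-\de$ and with $|(g-f)(y)|\le\vep$ for all $g\in V$. Every open set containing $K_V$ has $\nu_n$-measure greater than $1-\de$ for large $n$. So there are $J_n\con I_n$ with $\mu_n(J_n)>1-\de$ and $\max_{x\in J_n}\operatorname{dist}(a_x,K_V)\to0$, the distance being taken in a metric for the weak topology of $K$.

Let $\mc F$ consist of the finite sets $s\con\bigcup_nJ_n$ for which some $g\in V$ satisfies
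\begin{equation}\label{level}
(g-f)(a_x)\ge c-3\vep
\end{equation}
for all $x\in s$. Take $n_0$ with $|f(y_n-y)|\le\vep$ for $n\ge n_0$. If $g$ witnesses that $t\in\mc H_V$ and $\min t\ge n_0$, then for $n\in t$
\[
(g-f)(y_n)=g(y_n-y)+(g-f)(y)-f(y_n-y)\ge c-2\vep .
\]
Since $g-f\le2R$ on $K$, \eqref{level} holds on a subset of $I_n$ of measure at least $\vep/(2R)=2\de$, hence on a subset of $J_n$ of measure at least $\de$. Thus $\mc G_\de(\mc F)$ is somewhere $\om$-large.

By Theorem \ref{lower} and Ramsey's theorem, there is a transversal $(x_p)_p$ all of whose three-element subsets are in $\mc F$. We may assume that $(a_{x_p})_p$ converges weakly, necessarily to some $a\in K_V$, and that $|f(a_{x_p}-a)|\le\vep$ for all $p$. For each three-element set $u$ of indices there is then $g_u\in V$ with
\[
g_u(a_{x_p}-a)=(g_u-f)(a_{x_p})-(g_u-f)(a)+f(a_{x_p}-a)\ge c-5\vep\qquad(p\in u).
\]
On a further subsequence we also have $|g_u(a_{x_p}-a)|\le\vep$ whenever $p>\max u$. Consequently $d_k(A)\ge\min\{k,3\}(c-5\vep)-k\vep$.
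\end{proof}

\section{Families of least possible largeness}

We now show that the bound of Theorem \ref{lower} is attained. From here on the $\mu_n$ are the normalized counting measures. The case $\mc G=\mathfrak S$, $\de=1$ of the next theorem contains \cite[Theorem 4.6]{LRT}.

\begin{thm}\label{main}
Let $\mc G$ be a pre-compact family of height $\al>0$, and let $0<\la<\de\le1$. There are a partition of $\N$ into finite sets $I_1<I_2<\cdots$ and a pre-compact family $\mc F$ such that:
\begin{enumerate}
\item[(a)] $\mc F$ is nowhere $(\varphi(\al(\de))+1)$-large.
\item[(b)] $\mc G_\la(\mc F)=\mc G_+(\mc F)=\mc G$.
\item[(c)] If $\de=1$, $\emptyset\ne s\in\mc F$ and $n=\min s[+]$, then $I_n\con s$. If moreover $\al$ is a limit ordinal, then $\mu_m(s\cap I_m)\ge1-2^{-n}$ for all $m\in s[+]$.
\end{enumerate}
\end{thm}

Together, the two theorems answer Question \ref{q2}.

\begin{cor}\label{exact}
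Let $\mc G$ have height $\al>0$ and be $\al$-large in $\N$. Let $0<\de<1$, and suppose that $\al(\de')=\al(\de)$ for some $\de'>\de$. Then the least $\ga$ for which some nowhere $\ga$-large family $\mc F$ satisfies $\mc G_\de(\mc F)=\mc G$, for some choice of the blocks, is
\[
\varphi(\al(\de))+1 .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{lower}, and Theorem \ref{main} with $(\de,\de')$ in place of $(\la,\de)$.
\end{proof}

\begin{rem}
For a given $\al$, the hypothesis on $\de$ excludes finitely many values. It excludes none near $1$, and none at all if $\al$ is a power of $\om$. At an excluded value our results only place the optimum between $\varphi(\al(\de))+1$ and its value immediately to the right of $\de$.
\end{rem}

\begin{cor}\label{equal}
There is a Schreier-like space whose unit basis $A=\{u_i\}_i$ is a Banach-Saks set with $\sm(\co A)=1$ and $d_k(A)=\min\{k,3\}$ for all $k$.
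\end{cor}

\begin{proof}
Take $\mc G=\mathfrak S$ and $\de=1$ in Theorem \ref{main}. By (a), every subsequence of the basis of $X_{\mc F}$ has a further subsequence on whose span $\nrm\cdot_{\mc F}\le3\nrm\cdot_\infty$. So $A$ is Banach-Saks and $d_k(A)\le\min\{k,3\}$. The averages $y_n=(\#I_n)^{-1}\sum_{i\in I_n}u_i$ are weakly null. By (b) and (c), for nonempty $t\in\mc S$,
\[
\Big\|\sum_{n\in t}a_ny_n\Big\|_{\mc F}\ge(1-2^{-\min t})\sum_{n\in t}|a_n| .
\]
Hence $\sm(\co A)\ge1$, and Theorem \ref{three} turns the estimates into equalities.
\end{proof}

The observation of Erd\H{o}s and Hajnal \cite{EH} that we need is the following. A uniformly random colouring with $r$ colours is injective on a given set of size $c$ with probability at least $1-c^2/r$, but no such colouring is injective on a set of size $r+1$. We attach one colouring to every initial segment of a member of $\mc G$.

\begin{proof}[Proof of Theorem \ref{main}]
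Now let $T$ be the tree of initial segments of members of $\mc G$, and $h$ its height function. We keep the notation of Definition \ref{aldelta}. Approximating probabilities by rationals, we find $\de'\in(\la,\de]$ and a list $S_1,\dots,S_q$ of subsets of $\{1,\dots,k\}$, possibly with repetitions, such that $\al_{S_j}\le\al(\de)$ for all $j$ and each $i$ lies in at least $\de'q$ of them. If $\de=1$ we take $\de'=q=1$ and $S_1=\{1,\dots,k\}$. Put $\vep=1-\la/\de'$.

For $S\con\{1,\dots,k\}$ and $t\in T$, let $h_S(t)$ be the order type of
\[
[0,h(t))\cap\bigcup_{i\in S}[\ga_{i-1},\ga_i),
\]
and write $h_S(t)=\om\be_S(t)+c_S(t)$ with $c_S(t)<\om$. The function $h_S$ is nonincreasing along $T$, and $h_S(\emptyset)=\al_S$. Call $n\in t$ \emph{$S$-active} in $t$ if $h_S(t\cap[1,n])<h_S(t\cap[1,n-1])$. Observe that
\begin{equation}\label{active}
n\text{ is $S$-active in }t\cat n\in T\quad\text{whenever }\ga_{i-1}<h(t)\le\ga_i\text{ and }i\in S.
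\end{equation}
For $t_0\ini t$ let
\[
B_S(t_0,t)=\{n\in t\setminus t_0: n\text{ is $S$-active in $t$ and }h_S(t\cap[1,n])\ge\om\be_S(t_0)\}.
\]
This set has at most $c_S(t_0)$ elements. Choose positive integers $r(t_0)$ with
\[
c_S(t_0)^2/r(t_0)\le\vep\,2^{-\max t_0-1}\qquad\text{for all }S.
\]

Let $I_n$ be the finite set of triples $(n,j,\chi)$, where $1\le j\le q$ and $\chi$ is a system of colourings
\[
\chi_{t_0}:\{1,\dots,n-1\}\to\{1,\dots,r(t_0)\}\qquad(t_0\in T,\ \max t_0<n).
\]
Identify $\bigcup_nI_n$ with $\N$ so that $I_1<I_2<\cdots$, and write $n(x)=n$ for $x\in I_n$. For $t\cat n\in T$ let $A_{t\cat n}$ consist of the triples $(n,j,\chi)$ such that
\begin{enumerate}
\item[(i)] $n$ is $S_j$-active in $t\cat n$, and
\item[(ii)] $\chi_{t_0}$ is injective on $B_{S_j}(t_0,t)$ for every $t_0\ini t$.
\end{enumerate}
Finally, put $F(t)=\bigcup_{\emptyset\ne t'\ini t}A_{t'}$ and $\mc F=\{F(t):t\in\mc G\}$.

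By \eqref{active}, condition (i) holds for at least $\de'q$ values of $j$. For each $j$, the proportion of the $\chi$ that violate (ii) is at most $\sum_{t_0\ini t}\vep2^{-\max t_0-1}\le\vep$. Hence $\mu_n(A_{t\cat n})\ge\de'(1-\vep)=\la$, which proves (b). If $\de=1$, then (i) always holds and $A_{\{n\}}=I_n$. If in addition $\al$ is a limit, then $c_{S_1}(\emptyset)=0$. So the term $t_0=\emptyset$ can be omitted from the sum, which is then at most $2^{-\min t}$. This proves (c).

We turn to (a), which also implies that $\mc F$ is pre-compact. Suppose that $\rk_M\widehat{\mc F}\ge\ga$. Shrinking $M$, we may assume that it is a transversal and that all its points have the same second coordinate $j$. Put $S=S_j$ and fix a free ultrafilter $\mc V$ containing $M$. The word ``most'' now refers to $\mc V$. For $t\in T$ let
\[
\mc H_t=\{v\con M:v\con F(b)\setminus F(t)\text{ for some }b\in T\text{ with }t\ini b\}.
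\]
Then $\rk_{\mc V}\mc H_\emptyset\ge\ga$. As $M$ is a transversal, $\mc H_t/x$ is covered by the finitely many families $\mc H_{t'}$ with $t'\sqsupset t$ and $x\in A_{t'}$. Lemma \ref{ultra}(b) therefore yields the following.
\begin{enumerate}
\item[$(*)$] If $\rk_{\mc V}\mc H_t\ge\tau+1$, then for most $x\in M$ there is $t'\sqsupset t$ with $x\in A_{t'}$ and $\rk_{\mc V}\mc H_{t'}\ge\tau$. By (i), $n(x)$ is $S$-active in $t'$, and so $h_S(t')<h_S(t)$.
\end{enumerate}

\begin{claim}
There is no $t\in T$ with $\rk_{\mc V}\mc H_t\ge\varphi(h_S(t))+1$.
\end{claim}

Otherwise, take such a $t$ with $\theta=h_S(t)$ least, and let $\be=\be_S(t)$. By $(*)$ and minimality there is $\theta'<\theta$ with $\varphi(\theta')\ge\varphi(\theta)$. So $\theta\ge2$, and $\theta$ is not a limit by \eqref{philess}. It follows that $\varphi(\theta)=1+2\be+1$ and $\rk_{\mc V}\mc H_t\ge1+2\be+2$.

Apply $(*)$ three times. For most $x$, for most $y$, for most $z$, we obtain nodes $t\sqsubset t_1\sqsubset t_2\sqsubset t_3$ with
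\[
x\in A_{t_1},\qquad y\in A_{t_2},\qquad z\in A_{t_3},\qquad\rk_{\mc V}\mc H_{t_2}\ge1+2\be .
\]
By minimality $\varphi(h_S(t_2))\ge1+2\be$, so \eqref{philess} gives $h_S(t_1)\ge h_S(t_2)\ge\om\be$. Thus $n(x)$ and $n(y)$ are distinct elements of $B_S(t,t_3\setminus\{n(z)\})$. By (ii), the colouring $\chi_t$ belonging to $z$ gives them different colours.

Let $r=r(t)$. Since $\mc V$ is a filter, we can choose $x_0<\dots<x_r$ one after another, and then $z$, so that this conclusion holds for all the triples $(x_i,x_{i'},z)$ with $i<i'$. The colouring $\chi_t$ of $z$ then takes $r+1$ values. This contradiction proves the Claim.

For $t=\emptyset$ the Claim gives $\ga\le\varphi(\al_S)\le\varphi(\al(\de))$, which is (a).
\end{proof}

\subsection{A spreading counterexample}
In the generalized Schreier spaces, Banach-Saks sets have Banach-Saks convex hulls \cite[Theorem 3.5]{LRT}. Conjecture 1 of \cite{LRT} asserts the same for $X_{\mc H}$ whenever $\mc H$ is compact, hereditary and spreading. To disprove it we replace each coordinate by an average over a long interval, a device also used for embeddings into such spaces in \cite{BFJP}.

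\begin{thm}\label{spread}
\begin{enumerate}
\item[(a)] If $\mc H$ is compact, hereditary and spreading, of height less than $\om^2$, then every Banach-Saks subset of $X_{\mc H}$ has Banach-Saks convex hull.
\item[(b)] There is a compact, hereditary and spreading family $\mc H$ of height $\om^2$ such that $X_{\mc H}$ contains a Banach-Saks set whose convex hull is not Banach-Saks.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $A$ be Banach-Saks, and suppose that $\co A$ is not. As $\co A$ is relatively weakly compact, it contains a sequence $(y_n)_n$, with weak limit $y$, generating an $\ell_1$-spreading model. Write the height function of $\mc H$ as $\om\be(t)+c(t)$, where $\be(t)$ and $c(t)$ are finite.

Suppose first that $\liminf_n\nrm{y_n-y}_\infty=0$. After passing to a subsequence, there is a block sequence $(z_n)_n$ with $\sum_n\nrm{y_n-y-z_n}<\infty$ and
\[
c(t)\nrm{z_n}_\infty\le2^{-n}\qquad\text{for all }t\in\mc H\text{ contained in }\bigcup_{j<n}\supp z_j .
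\]
Given $s\in\mc H$, let $s_n=s\cap\bigcup_{j\le n}\supp z_j$. If $\sum_{i\in s}|z_n(i)|>2^{-n}$, then $\#(s_n\setminus s_{n-1})>c(s_{n-1})$, whence $\be(s_n)<\be(s_{n-1})$. This happens for at most $\be(\emptyset)$ values of $n$. So the finite sums of distinct $z_n$ are uniformly bounded, which is incompatible with an $\ell_1$-spreading model.

In the other case, after passing to a subsequence, there are $\vep>0$ and $i_1<i_2<\cdots$ with $|(y_n-y)(i_n)|\ge4\vep$ and $|y(i_n)|\le\vep$. By convexity there are $a_n\in A$ with $|a_n(i_n)|\ge3\vep$. Passing to a subsequence again, $(a_n)_n$ has a weak limit $a$, and there is a block sequence $(z_n)_n$ with $\nrm{a_n-a-z_n}\le\vep/2$ and $|z_n(i_n)|\ge2\vep$. The family $\mc H$ contains arbitrarily large sets. Indeed, otherwise $X_{\mc H}$ is isomorphic to $c_0$, where no weakly convergent sequence generates an $\ell_1$-spreading model. Since $\mc H$ is hereditary and spreading, we may thus also assume that $\{i_n:n\in t\}\in\mc H$ for all $t\in\mc S$. Then $(a_n)_n$ generates an $\ell_1$-spreading model with constant $\vep$, although $A$ is Banach-Saks.

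(b) Let $\mc F$ and $(I_n)_n$ be as in the proof of Corollary \ref{equal}. Choose intervals $J_1<J_2<\cdots$ with $\#J_x\ge2^x\min J_x$. Let $\mc H$ consist of all spreads of subsets of the sets $\bigcup_{x\in s}J_x$, $s\in\mc F$. This family is hereditary and spreading. Put $z_x=(\#J_x)^{-1}\sum_{i\in J_x}u_i$.

Let $v\in\mc H$ come from $s\in\mc F$, and let $x\notin s$. Each point of $v\cap J_x$ was obtained by moving a point smaller than $\min J_x$, so $\#(v\cap J_x)\le2^{-x}\#J_x$. Therefore, for $a\in c_{00}$,
\[
\nrm a_{\mc F}\le\Big\|\sum_xa(x)z_x\Big\|_{\mc H}\le\nrm a_{\mc F}+\nrm a_\infty\le2\nrm a_{\mc F}.
\]
The first inequality uses that $\widehat{\mc F}$ contains all singletons, by Theorem \ref{main}(c). So $X_{\mc F}$ embeds in $X_{\mc H}$, and $\{z_x\}_x$ is a Banach-Saks set whose convex hull is not.

It remains to estimate the height. Let $g(n)=\max\bigcup_{x\in I_n}J_x$. Since $\mc G_+(\mc F)=\mathfrak S$, every nonempty $v\in\mc H$ is a union of at most $\min v$ successive pieces $v'$ with $\#v'\le g(\min v')$, one for each block $I_n$ involved. Now cut $v$ from the left into pieces $v'$ of size exactly $g(\min v')$, allowing the last one to fall short by $e(v)\ge0$ points. As $g$ is increasing, the number $l(v)$ of these pieces is still at most $\min v$. The ordinal
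\[
\om\,(\min v-l(v))+e(v)<\om^2
\]
strictly decreases under proper end-extension in $\mc H$. Hence $\mc H$ is compact, of height at most $\om^2$. By (a), its height is exactly $\om^2$.
\end{proof}

\end{document}
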